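\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand\ba{\mathbb A}
\newcommand\bg{\mathbb G}
\newcommand\bl{\mathbb L}
\newcommand\bp{\mathbb P}
\newcommand\bz{\mathbb Z}
\newcommand\sce{\mathscr E}
\newcommand\scf{\mathscr F}
\newcommand\sch{\mathscr H}
\newcommand\sco{\mathscr O}
\newcommand\cR{\mathcal R}
\newcommand\cM{\mathcal M}
\newcommand\hM{\widehat{\mathcal M}}
\newcommand\bn{\mathbf n}
\newcommand\hur{\mathrm{Hur}}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\proj{Proj}
\DeclareMathOperator\sym{Sym}
\DeclareMathOperator\aut{Aut}
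\DeclareMathOperator\End{End}
\DeclareMathOperator\gl{GL}
\DeclareMathOperator\pgl{PGL}

\title{Low degree Hurwitz stacks in the Grothendieck ring: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $2\le d\le 5$, Landesman, Vakil, and Wood determined the class of the stack of degree $d$, genus $g$ covers of $\bp^1$ with monodromy $S_d$ and restricted ramification, up to an error whose codimension grows linearly with $g$. We give a short, self-contained proof of their theorem, with an error bound at least as good as theirs.
\end{abstract}

\maketitle

\section{Introduction}

Landesman, Vakil, and Wood \cite{LVW} proved a Grothendieck ring version of the theorems that count number fields of degree at most $5$. The purpose of this paper is to prove their result more simply.

Fix $2\le d\le 5$ and a field $k$ in which $d!$ is invertible. A \emph{ramification profile} is a partition $R$ of $d$, and $r(R)$ denotes $d$ minus the number of parts. A set $\cR$ of profiles is \emph{allowable} if it is closed under refinement and contains $\cR_0:=\{(1^d),(2,1^{d-2})\}$. For such $\cR$, let $\hur^{\cR}_{d,g}$ be the stack of degree $d$ covers of $\bp^1_k$ by smooth geometrically connected genus $g$ curves, with geometric monodromy group $S_d$ and with the profile of every geometric fiber in $\cR$. It is of finite type and has dimension $2N$, where
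\[ N:=g+d-1. \]
We take its class in the completed Grothendieck ring $\hM$ used in \cite{LVW}, and we write $\bl$ for the class of $\ba^1$. This ring and the motivic Euler products below are recalled in \S\ref{s:background}.

\begin{theorem}[Theorem A of \cite{LVW}]\label{t:A}
For simply branched covers, $\bl^{-2N}\{\hur^{\cR_0}_{d,g}\}$ tends to $1-\bl^{-2}$ as $g\to\infty$.
\end{theorem}

\begin{theorem}[Theorem B of \cite{LVW}]\label{t:B}
If $\cR$ consists of all profiles, then $\bl^{-2N}\{\hur^{\cR}_{d,g}\}$ tends to
\[
\begin{cases}
1-\bl^{-2} & \text{if } d=2,\\
(1+\bl^{-1})(1-\bl^{-3}) & \text{if } d=3,\\
(1-\bl^{-1})^{-1}\prod_{x\in\bp^1}(1+\bl^{-2}-\bl^{-3}-\bl^{-4}) & \text{if } d=4,\\
(1-\bl^{-1})^{-1}\prod_{x\in\bp^1}(1+\bl^{-2}-\bl^{-4}-\bl^{-5}) & \text{if } d=5.
\end{cases}
\]
\end{theorem}

Both follow from the main theorem of \cite[\S10]{LVW}, which we prove in the following form. Here $O(\bl^n)$ denotes a class of dimension at most $n$.

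\begin{theorem}\label{t:main}
Let $\cR$ be allowable and put $\beta_{\cR}:=(1-\bl^{-1})\sum_{R\in\cR}\bl^{-r(R)}$. For $d=3,4,5$, put $\kappa:=4,12,40$ respectively, and $\rho:=\frac{g+d}{\kappa}-\frac12$. Then, in $\hM$,
\[
\{\hur^{\cR}_{d,g}\}=\frac{\bl^{2N}}{1-\bl^{-1}}\prod_{x\in\bp^1}\beta_{\cR}\;+\;O\bigl(\bl^{2N-\lceil\rho\rceil}\bigr).
\]
For $d=2$ and $g\ge1$, the formula holds in $K_0(\mathrm{Stacks}_k)$ with no error term.
\end{theorem}

\begin{remark}
For $d=3,4,5$, the value of $\rho$ is $\frac{g+1}4$, $\frac{g-2}{12}$, $\frac{g-15}{40}$. The codimension of the error in \cite{LVW} is the minimum of $\frac Nd-4^{d-3}$ and, respectively, $\frac g4$, $\frac{g-2}{12}$, $\frac{g-23}{40}$. So Theorem~\ref{t:main} contains their statement. The hypothesis $g\ge1$ in degree $2$, which is implicit there, is necessary: the class is $\bl^2$ when $g=0$.
\end{remark}

\subsection{Earlier work}

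\subsubsection{Arithmetic and topology}
Cubic fields were counted by Davenport and Heilbronn \cite{DH}, and quartic and quintic fields by Bhargava \cite{Bh4,Bh5}. See \cite{DW,BSW} for other global fields. Homological stability for Hurwitz spaces \cite{EVW,LL,Ma} also gives information in higher degree, but homology and point counts do not determine a class in $\hM$. The only proof of the motivic statement that we know of is the one in \cite{LVW}.

\subsubsection{Algebraic geometry}
Covers of degree at most $5$ were parametrized by Miranda \cite{Mi}, Casnati and Ekedahl \cite{CE}, and Casnati \cite{Ca}. Versions over general bases appear in \cite{Wo,CL,LVW}. Canning and Larson \cite{CL} bounded the codimensions of the resulting strata of the Hurwitz stack by minimizing piecewise linear functions on polytopes. The motivic sieve is due to Vakil and Wood \cite{VW}. Bilu and Howe \cite{BH} combined it with the Euler products of Bilu \cite{Bi}.

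\subsection{Idea of the proof}

We keep the frame that \cite{LVW} shares with the arithmetic proofs: write covers as sections of a vector bundle on $\bp^1$, sieve for local conditions, and sum over splitting types. Four observations remove the machinery used there to carry this out.

\begin{enumerate}
\item \emph{Only curvilinear covers occur.} These are locally cut out by one binary form, so their equations can be written down. This replaces the Casnati--Ekedahl structure theorem and its extension to arbitrary bases \cite[\S\S3--4]{LVW}.

\item \emph{One integer controls every error term.} We attach an imbalance $\tau$ to each splitting type. A term-by-term comparison shows that the stratum has codimension at least $\tau$, and the sieve on that stratum can be run for $\lceil\rho\rceil-\tau$ steps. Covers with smaller monodromy have many non-simple branch points, so they lie in the error term of the same sieve. This replaces the estimates of \cite{CL} and the Hurwitz stacks of subgroups of $S_d$ in \cite[\S9]{LVW}.

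\item \emph{The local class is needed only after completion.} There a classifying stack can be approximated by ordinary symmetric powers. This replaces stacky symmetric powers and the appendix of \cite{LVW}.

\item \emph{The sum over splitting types counts sublattices of $\bz_p^r$}, with $p$ replaced by $\bl^{-1}$. This replaces the motivic Tamagawa number formula of \cite{BD} and the adelic argument in \cite[\S10]{LVW}.
\end{enumerate}

We also prove the sieve we need, so the Bertini theorem of \cite{BH} is not used. Beyond textbook material, the inputs are the formal facts in \S\ref{s:background} and the exactness of the Pfaffian complex. No result of \cite{LVW} is assumed. Borrowed arguments are credited where they appear.

\subsection{Outline of the paper}
After the background in \S\ref{s:background}, we parametrize covers in \S\ref{s:param} and stratify the Hurwitz stack in \S\ref{s:strata}. We compute the local class in \S\ref{s:local}, bound the errors in \S\ref{s:bounds}, and sum over the strata in \S\ref{s:main}. In \S\S\ref{s:param}--\ref{s:main} we assume $d\ge3$. Degree $2$ is treated in \S\ref{s:two}.

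\section{Background: Grothendieck rings and Euler products}\label{s:background}

\subsection{The completed ring}
Let $\cM$ be obtained from $K_0(\mathrm{Var}_k)$ by identifying the source and target of every radicial surjective morphism and inverting $\bl$. Let $\hM$ be its completion for the dimension filtration. The ring $K_0(\mathrm{Stacks}_k)$ of finite type stacks with affine diagonal is the localization of $K_0(\mathrm{Var}_k)$ at $\bl$ and all $\bl^n-1$ \cite{Ek1}, so it maps to $\hM$. We use three standard facts.

\begin{itemize}
\item[(K1)] If a morphism induces a bijection between two constructible sets on points over every algebraically closed field, their classes agree in $\cM$. If it does so over every field, their classes agree in $K_0(\mathrm{Var}_k)$ \cite[Ch.~2]{CNS}.
\item[(K2)] If $G$ is \emph{special}, meaning that its torsors are Zariski locally trivial, then $\{[Y/G]\}=\{Y\}/\{G\}$. A rank $n$ vector bundle over a stack multiplies its class by $\bl^n$. A stack of dimension $n$ has class $O(\bl^n)$ \cite{BD,Ek1}.
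\item[(K3)] Let $t!$ be invertible in $k$. For quasi-projective $Y$, the class of $\sym^tY$ depends only on $\{Y\}\in K_0(\mathrm{Var}_k)$, and $\{\sym^t\ba^m\}=\bl^{mt}$. The last formula is Totaro's; see \cite[Lem.~4.4]{Go} and \cite[\S2]{Ek2}.
\end{itemize}

\subsection{Motivic Euler products}
To a polynomial over $\cM$ with constant term $1$, in one or more variables, Bilu attaches a power series over $\cM$, its Euler product over $\bp^1$. This operation is multiplicative \cite[Prop.~3.9.2.4]{Bi}. It commutes with multiplying a variable by a power of $\bl$ \cite[\S3.8]{Bi}, and with substituting monomials for variables \cite[Lem.~6.5.1]{BH}.

We need two consequences of the definition \cite[\S6.1]{BH}. First, the coefficient of $\prod t_i^{n_i}$ in $\prod_x(1+\sum a_it_i)$ has dimension at most $\sum n_i(1+\dim a_i)$. Second, for a quasi-projective variety $Y$,
\begin{equation}\label{e:euler}
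\prod_{x\in\bp^1}(1-\{Y\}t)=\sum_{\bn}(-1)^{\ell}\{C_\bn(Y)\}\,t^{|\bn|}.
\end{equation}
Here $\bn=(n_1,\dots,n_\ell)$ runs over finite, possibly empty, sequences of positive integers, and $|\bn|=\sum n_i$. The variety $C_\bn(Y)$ parametrizes disjoint subsets $\Sigma_1,\dots,\Sigma_\ell\subset\bp^1$ of sizes $n_1,\dots,n_\ell$, with each point labeled by a point of $Y$. Indeed, the left side is defined by inverting $\sum_n\{\sym^n(\bp^1\times Y)\}t^n$ and keeping the part lying over reduced divisors of $\bp^1$.

For $a\in\cM$ with $a=O(\bl^{-2})$, the series $\prod_x(1+at)$ converges at $t=1$. Its value is the product $\prod_x(1+a)$ of the introduction, which we abbreviate to $\Pi(1+a)$. Since $\prod_x(1-t)=(1-t)(1-\bl t)$ is the inverse of the zeta function of $\bp^1$, we have
\begin{equation}\label{e:zeta}
\Pi(1-\bl^{-i})=(1-\bl^{-i})(1-\bl^{1-i})\qquad(i\ge2).
\end{equation}

\begin{lemma}\label{l:euler}
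The map $\Pi$ is multiplicative, and $\Pi(1+a)$ depends only on the image of $a$ in $\hM$.
\end{lemma}

\begin{proof}
As in \cite[\S2]{LVW}, consider $\prod_x(1+(a+b)t+abs)$ at $s=t=1$. Substituting $s=t^2$ first gives $\Pi(1+a)\Pi(1+b)$, while substituting $s=t$ first gives $\Pi((1+a)(1+b))$.

Now suppose $a-a'=O(\bl^{-j})$ with $j\ge2$. A truncated geometric series gives $b$ with $(1+a)(1+b)=1+O(\bl^{-j})$. Then $\Pi(1+a)\Pi(1+b)$ and $\Pi(1+a')\Pi(1+b)$ are both $1+O(\bl^{1-j})$. Hence $\Pi(1+a)-\Pi(1+a')=O(\bl^{1-j})$, and we let $j\to\infty$.
\end{proof}

\section{Parametrizing curvilinear covers}\label{s:param}

A finite locally free morphism is \emph{curvilinear} if each geometric fiber is a disjoint union of schemes $\spec K[y]/(y^r)$. Every cover of $\bp^1$ by a smooth curve is curvilinear. In this section we present the stack of curvilinear covers as a quotient. The result is a case of the parametrizations in \cite{Mi,CE,Ca,CL,LVW}, and the use of duality in Step 2 below comes from \cite{CE}.

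Let $E$ be a vector space with basis $z_1,\dots,z_{d-1}$, and let $F$ be a vector space of dimension $0,2,5$ for $d=3,4,5$. Put
\begin{gather*}
G:=\{(\phi,\psi)\in\gl(E)\times\gl(F):\det\psi=(\det\phi)^{d-3}\},\\
V:=\begin{cases}\sym^3E\otimes\det E^\vee&\text{if }d=3,\\ F^\vee\otimes\sym^2E&\text{if }d=4,\\ \wedge^2F\otimes E\otimes\det E^\vee&\text{if }d=5.\end{cases}
\end{gather*}
The group $G$ is an extension of $\gl(E)$ by $\mathrm{SL}(F)$. So it is connected and special, and its character group has rank one. The representation $V$ is irreducible, and $\dim V=\dim G=\kappa$.

Let $A$ be a $k$-algebra and $P:=A[z_1,\dots,z_{d-1}]$. An element $v\in V(A)$ is a binary cubic, a pair of conics, or an alternating $5\times5$ matrix $M$ of linear forms. In the last case, the signed $4\times4$ Pfaffians form a vector $p\in F^\vee\otimes\sym^2E\otimes A$, which depends $G$-equivariantly on $M$. Let $X_v\subset\bp:=\proj P$ be cut out by the cubic, the conics, or the Pfaffians. These equations begin the self-dual complexes
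\begin{equation}\label{e:res}
\begin{gathered}
0\to P(-3)\to P,\qquad\qquad 0\to P(-4)\to P(-2)^2\to P,\\
0\to P(-5)\xrightarrow{\,p\,}P(-3)^5\xrightarrow{\,M\,}P(-2)^5\xrightarrow{\,p^{T}\,}P.
\end{gathered}
\end{equation}
If $A$ is a field and $X_v$ is finite, the complex is exact; for $d=5$ this is \cite[Thm.~2.1(1)]{BE}. In general, if $X_v$ has finite fibers, each graded piece is a complex of finite free $A$-modules that is exact on all fibers. It is therefore exact, with projective cokernel. So $X_v$ is finite locally free, and \eqref{e:res} shows that its degree is $d$.

Let $U\subset V$ be the open subset on which $X_v$ is finite and curvilinear.

\begin{proposition}\label{p:param}
The map $v\mapsto X_v$ is an equivalence from $[U/G]$ to the stack of curvilinear covers of degree $d$.
\end{proposition}

\begin{proof}
Both stacks are locally of finite presentation, so we may check this over a noetherian strictly henselian local ring $A$, where $G$-torsors are trivial.

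\emph{Step 1: every curvilinear cover $X$ is some $X_v$.}
The residue field is infinite, so the closed fiber of $X$ embeds in $\ba^1$. By Nakayama's lemma, $X$ is then the zero scheme of a binary form $f(x,y)$ of degree $d$. Embed $\bp^1_A$ in $\bp$ by $z_i=x^{i-1}y^{d-1-i}$. For $d=3$, take $v=f$. For $d=4$, take $z_1z_3-z_2^2$ and any conic restricting to $f$. For $d=5$, choose linear forms $l_i$ in the $z_j$ with $f=y^2l_1+xyl_2+x^2l_3$ on $\bp^1_A$, and take
\[
M=\begin{pmatrix}
0&0&z_1&z_2&z_3\\ 0&0&z_2&z_3&z_4\\ -z_1&-z_2&0&l_3&-l_2\\ -z_2&-z_3&-l_3&0&l_1\\ -z_3&-z_4&l_2&-l_1&0
\end{pmatrix}.
\]
Three of its Pfaffians cut out the twisted cubic, and the other two restrict to $\pm xf$ and $\pm yf$.

\emph{Step 2: an isomorphism $X_v\to X_{v'}$ extends uniquely to an automorphism of $\bp$.}
Put $X=X_v$, and let $\mathscr K$ be the resolution of $\sco_X$ obtained by sheafifying \eqref{e:res}. The complex $\mathscr Hom(\mathscr K,\omega_\bp)$ resolves $\omega_{X/A}$. Since $\omega_\bp\simeq\sco(1-d)$, self-duality identifies it with $\mathscr K(1)$. Thus $\sco_X(1)\simeq\omega_{X/A}$, whose sections are the $A$-linear functionals on $H^0(\sco_X)$. The intermediate terms of $\mathscr K(1)$ have no cohomology, so there is an exact sequence
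\begin{equation}\label{e:linear}
0\to P_1\to H^0(\omega_{X/A})\to H^{d-2}(\omega_\bp)\to0.
\end{equation}
The last map is Serre dual to $H^0(\sco_\bp)\to H^0(\sco_X)$. Hence the linear forms $P_1$ are exactly the functionals that kill $1$. This linear system depends only on $X$, so isomorphisms extend.

For uniqueness, a matrix inducing the identity on $X$ acts on $P_1$ as multiplication by some $u\in H^0(\sco_X)$. Every functional that kills $1$ then kills $u$, so $u\in A$ and the matrix is scalar.

\emph{Step 3: lifting to $G$.}
The map $G(A)\to\pgl_{d-1}(A)$ is surjective. So it remains to show that if $X_v=X_{v'}$ inside $\bp$, then exactly one $(a,\psi)\in G(A)$ with $a$ scalar carries $v$ to $v'$. By \eqref{e:res}, the equations of $X_v$ are a basis for the forms of their degree that vanish on $X_v$. This settles $d=3$, where $a$ acts on $V$ as multiplication by $a$.

For $d=4,5$, the pair $(a,\psi)$ acts on the quadrics through $C:=a^{-2}\psi\in\gl(F)$, and the equation defining $G$ becomes $a^{d-3}\det C=1$. A unique $C$ carries the quadrics of $v$ to those of $v'$. For $d=4$ it determines $a$, and we are done. For $d=5$ there are two choices of $a$. They differ by $(-1,\mathrm{id})\in G$, which acts on $V$ by $-1$.

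We must therefore show that matrices $M,M'\in U(A)$ with the same $p$ satisfy $M'=\pm M$. Since $p^TM'=0$, exactness of \eqref{e:res} gives $M'=MQ$ for a matrix $Q$ over $A$. Then $MQp=M'p=0$, so exactness gives $Qp=cp$ with $c\in A$. The entries of $p$ are linearly independent, so $Q=c$. Comparing Pfaffians gives $c^2=1$, and so $c=\pm1$.
\end{proof}

\section{Stratifying the Hurwitz stack}\label{s:strata}

By Proposition~\ref{p:param}, a curvilinear cover $\pi:X\to\bp^1$ is given by vector bundles $\sce,\scf$ with $\det\scf\simeq(\det\sce)^{d-3}$, together with a section $\eta$, everywhere in $U$, of the bundle $\sch$ associated to $V$.

The complexes \eqref{e:res} glue to a resolution on $\bp\sce$ whose last term is $\det\sce\otimes\sco(-d)=\omega_{\bp\sce/\bp^1}(-1)$. Pushing it forward gives
\begin{equation}\label{e:tsch}
0\to\sco_{\bp^1}\to\pi_*\sco_X\to\sce^\vee\to0.
\end{equation}
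So $X$ has arithmetic genus $g$ exactly when $\deg\sce=N$.

\begin{definition}
A \emph{type} $\lambda$ is a pair of bundles $\sce=\bigoplus\sco(e_i)$ and $\scf=\bigoplus\sco(f_j)$, of ranks $\dim E$ and $\dim F$ and degrees $N$ and $(d-3)N$. We list the $e_i$ and the $f_j$ in nondecreasing order. Let $W_\lambda$ be the affine space $H^0(\bp^1,\sch)$, and let $W_\lambda^{S_d}\subset W_\lambda$ be the locus of sections that define a point of $\hur^\cR_{d,g}$. Let $\aut_\lambda\subset\aut\sce\times\aut\scf$ be the subgroup on which $\det\psi=(\det\phi)^{d-3}$.
\end{definition}

The group $\aut\sce\times\aut\scf$ is an iterated extension of general linear groups and copies of $\bg_a$, so it is special. For $d=3$ it equals $\aut_\lambda$. For $d=4,5$ it equals $\aut_\lambda\rtimes\bg_m$, where $\bg_m$ scales one summand of $\scf$. Thus $\aut_\lambda$ is special, and the type determines the $G$-torsor. The stratum of type $\lambda$ in $\hur^\cR_{d,g}$ is $[W^{S_d}_\lambda/\aut_\lambda]$, so
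\begin{equation}\label{e:strata}
\{\hur^\cR_{d,g}\}=\sum_\lambda\frac{\{W_\lambda^{S_d}\}}{\{\aut_\lambda\}}.
\end{equation}

Write $h(n):=h^1(\sco(n))=\max(0,-n-1)$, a nonincreasing function of $n$. Put
\[
e_{ij}:=e_i-e_j,\qquad f_{ij}:=f_i-f_j,\qquad a_\lambda:=\sum_{i<j}h(e_{ij})+\sum_{i<j}h(f_{ij}),
\]
so that $a_\lambda=h^1(\End\sce)+h^1(\End\scf)$. The bundle $\sch$ has rank $\kappa$ and degree $2N$. By Riemann--Roch,
\begin{equation}\label{e:dims}
\dim W_\lambda=2N+\kappa+h^1(\sch),\qquad\dim\aut_\lambda=\kappa+a_\lambda.
\end{equation}

\section{Computing the local class}\label{s:local}

Let $D:=\spec k[\varepsilon]/(\varepsilon^2)$. Let $J\simeq\ba^{2\kappa}$ be the space of jets $v+\varepsilon w$ with $v,w\in V$. It is acted on by the Weil restriction $G_D$ of $G$ from $D$ to $k$, a special group of class $\bl^\kappa\{G\}$.

\begin{definition}
A geometric point $v+\varepsilon w$ of $J$ is \emph{good} if $v\in U$, the profile of $X_v$ lies in $\cR$, and all tangent spaces of $X_{v+\varepsilon w}$ have dimension at most one. Otherwise it is \emph{bad}. The good jets form a $G_D$-invariant open set $T\subset J$, and we write $Z$ for its complement.

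A section $\eta\in W_\lambda$ is good or bad at $x\in\bp^1$ according to its jet there, taken in any local trivialization of the $G$-torsor. Let $W_\lambda^\circ\subset W_\lambda$ be the locus of sections that are good everywhere.
\end{definition}

The tangent spaces of a cover above $x$ are those of its restriction to the divisor $2x$. So $W^\circ_\lambda$ consists exactly of the sections that define smooth covers with all profiles in $\cR$.

\begin{proposition}\label{p:local}
In $\hM$, we have $\{T\}=\bl^{\kappa}\{G\}\sum_{R\in\cR}\bl^{-r(R)}$.
\end{proposition}

\begin{proof}
We begin with the orbit description of \cite[\S8]{LVW}. Over an algebraically closed field $K$, each local factor of the algebra of a good jet is $K[y]/(y^{2r})$, with $\varepsilon$ a unit times $y^r$. After extracting an $r$th root of the unit, we may assume $\varepsilon=y^r$. The automorphisms of this factor over $D$ are the maps $y\mapsto uy$ with $u^r\equiv1\bmod y^r$, that is,
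\[
y\mapsto\zeta y+c_1y^{r+1}+\dots+c_{r-1}y^{2r-1},\qquad\zeta^r=1.
\]
Suppose $R\in\cR$ has $t_r$ parts equal to $r$. By Proposition~\ref{p:param}, the good jets of profile $R$ form the $G_D$-orbit of one $k$-point. Its stabilizer has the same geometric points as the subgroup
\[
H:=\bg_a^{r(R)}\rtimes\Gamma,\qquad\Gamma:=\prod_r\bigl(\mu_r^{t_r}\rtimes S_{t_r}\bigr),
\]
where $\Gamma$ acts linearly. The map $G_D/\Gamma\to G_D/H$ is an affine-linear bundle of rank $r(R)$. By (K1) and (K2), the orbit therefore has class $\bl^{-r(R)}\{G_D\}\{B\Gamma\}$.

It remains to show $\{B\Gamma\}=1$ in $\hM$, and we may assume $\Gamma=\mu_r^t\rtimes S_t$. We use the approximation of \cite[Prop.~3.1]{Ek2}. The linear action of $\Gamma$ on $(\ba^m)^t$ is free outside codimension $m$, so
\[
\bl^{mt}\{B\Gamma\}=\{[(\ba^m)^t/\Gamma]\}=\{\sym^t(\ba^m/\mu_r)\}+O(\bl^{mt-m}).
\]
The variety $\ba^m/\mu_r$ is the union of a point and a $\bg_m$-torsor over $\bp^{m-1}$, so its class is $\bl^m$. By (K3), $\{B\Gamma\}=1+O(\bl^{-m})$ for every $m$.
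\end{proof}

The sieve will use the following codimension estimate.

\begin{lemma}\label{l:codim}
Over an algebraically closed field, let $\Lambda\subset J$ be an affine subspace on which the projection $v+\varepsilon w\mapsto v$ is surjective but not injective. Then $Z\cap\Lambda$ has codimension at least $2$ in $\Lambda$. In particular, this holds for $\Lambda=J$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:param}, the points $v\in U$ of a given profile form one $G$-orbit, of codimension $\dim\aut X_v$. So $(1^d)$ gives an open orbit, and $(2,1^{d-2})$ gives an orbit $\Delta$ of codimension one. The closure of $\Delta$ is the only invariant prime divisor in $V$. Indeed, the equations of two such divisors would transform by dependent characters, and would give a nonconstant invariant rational function. So the complement of these two orbits has codimension at least $2$.

All jets over the open orbit are good. For $v\in\Delta$, the scheme $X_{v+\varepsilon w}$ consists of $d-2$ copies of $D$ and a double point $y^2=c\varepsilon$. The jet is bad only if $c=0$. In that case the deformation is trivial, so $w\in T_v\Delta$ by Proposition~\ref{p:param}.

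Choose $u\neq0$ in $V$ with $\Lambda+\varepsilon u=\Lambda$. The intersection of all the $T_v\Delta$ is a proper subrepresentation of $V$, hence zero. So $u\notin T_v\Delta$ for $v$ in a dense open subset of $\Delta$. Over such $v$, the bad jets lie in a hyperplane of the fiber of $\Lambda$.
\end{proof}

\section{Bounding the error terms}\label{s:bounds}

All of our estimates are expressed through one integer.

\begin{definition}
The \emph{imbalance} of a type $\lambda$ is
\[
\tau_\lambda:=\begin{cases}h(e_{12})&\text{if }d=3,\\ \max\bigl(h(e_{13}),h(f_{12})\bigr)&\text{if }d=4,\\ \max\bigl(h(e_{14}),h(f_{14}),h(f_{25})\bigr)&\text{if }d=5.\end{cases}
\]
\end{definition}

\subsection{Discarding the unbalanced strata}
Clearly $a_\lambda\ge\tau_\lambda$. By \eqref{e:dims}, a nonempty stratum has codimension at least $a_\lambda-h^1(\sch)$, and we now show that this is also at least $\tau_\lambda$.

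The first step is to show that certain coefficients of a section cannot vanish. These conditions go back to Bhargava \cite{Bh4}, \cite[Lem.~10]{Bh5}, who also uses the nonvanishing coefficients to compensate for the vanishing ones. For covers of $\bp^1$ they appear in \cite[\S5]{CL}, and the rule $i+j+l=8$ below is stated in \cite{FV}. The point here is that a single matching of terms then handles every stratum.

\begin{proposition}\label{p:cusp}
If $W_\lambda^{S_d}$ is nonempty, then $a_\lambda-h^1(\sch)\ge\tau_\lambda$.
\end{proposition}

\begin{proof}
Take a geometric point $\eta$ of $W_\lambda^{S_d}$. Let $X\subset\bp^{d-2}_K$ be the generic fiber of its cover, where $K$ is the function field of $\bp^1$ and $z_i$ corresponds to $\sco(e_i)$. The scheme $X$ is the spectrum of a field, and by \eqref{e:linear} it lies in no hyperplane. Hence
\begin{equation}\label{e:star}
\text{no hyperplane defined over $K$ meets $X$.}
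\end{equation}
In particular, $X$ has no $K$-point, and none of its equations is a product of linear forms over $K$.

Each coefficient of $\eta$ is a section of a summand $\sco(w)$ of $\sch$, and vanishes if $w<0$. We have $h^1(\sch)=\sum h(w)$. We will bound the nonzero terms of this sum by distinct terms of $a_\lambda$, leaving unused a term equal to $\tau_\lambda$.

\emph{Degree $3$.} The coefficient of $z_1^3$ has the least degree, and it is nonzero by \eqref{e:star}. So $h^1(\sch)=0$.

\emph{Degree $4$.} The coefficient of $z_iz_j$ in the conic $Q_l$ has degree $w_{ijl}:=e_i+e_j-f_l$. If $w_{111}<0$, then $(1:0:0)\in X$. If $w_{222}<0$, then $z_3$ divides $Q_2$. Both contradict \eqref{e:star}. If $w_{132}<0$, then $Q_2$ does not involve $z_1$, so it is geometrically a pair of lines. These divide the four points of $X$ into two pairs in a Galois-invariant way, which is impossible for monodromy $S_4$.

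Thus $w_{111},w_{222},w_{132}\ge0$. Only $w_{122}$ and $w_{112}$ can be negative, and
\[
w_{122}=w_{222}+e_{12},\qquad w_{112}=w_{132}+e_{13}=w_{111}+f_{12}.
\]
Therefore $h^1(\sch)\le h(e_{12})+\min\bigl(h(e_{13}),h(f_{12})\bigr)\le a_\lambda-\tau_\lambda$.

\emph{Degree $5$.} Write $\eta=(m_{ij})$. For $i<j$, the coefficient of $z_l$ in $m_{ij}$ has degree $w_{ijl}:=f_i+f_j+e_l-N$. We claim that $w_{ijl}\ge0$ when $i+j+l=8$. Otherwise, the entries $m_{i'j'}$ with $i'\le i$ and $j'\le j$ involve only $z_{l+1},\dots,z_4$. Each of the seven possible triples $ijl$ then contradicts \eqref{e:star}.
\begin{itemize}
\item For $251$ and $341$, the matrix has rank at most $2$ at $(1:0:0:0)$, so this point lies on $X$.
\item For $152$, four Pfaffians vanish on the line $z_3=z_4=0$. For $242$, all five are multiples of $m_{34}$ on that line. In either case the line meets $X$.
\item For $143$, $233$, and $134$, the Pfaffian $m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}$ is a product of two linear forms.
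\end{itemize}
This proves the claim. By monotonicity, $w_{ijl}$ can be negative only for the thirteen triples with $i+j+l\le7$. Changing one index to make the sum $8$ gives a lower bound for each of them. Eleven are bounded as follows.
\[
\begin{array}{l|ccccccccccc}
ijl&124&133&142&232&151&241&123&132&141&231&121\\
\text{compared with}&134&134&143&242&152&251&143&134&143&251&251\\ \hline
w_{ijl}\ge&f_{23}&e_{34}&e_{23}&f_{34}&e_{12}&f_{45}&f_{24}&e_{24}&e_{13}&f_{35}&f_{15}
\end{array}
\]
The symbols in the last row are distinct, and none is $e_{14}$, $f_{14}$, or $f_{25}$. The remaining two triples satisfy
\[
w_{131}=w_{134}+e_{14}=w_{341}+f_{14},\qquad w_{122}=w_{242}+f_{14}=w_{152}+f_{25}.
\]
So $h(w_{131})+h(w_{122})$ is at most the sum of any two of $h(e_{14})$, $h(f_{14})$, $h(f_{25})$. We leave out the largest, which is $\tau_\lambda$.
\end{proof}

\subsection{Sieving the remaining strata}
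Next we show that small imbalance makes $\sch$ positive enough for a sieve.

\begin{lemma}\label{l:positive}
Suppose $m:=\lceil\rho\rceil-\tau_\lambda$ is positive. Then every summand of $\sch$ has degree at least $2m-2$, and some summand has degree greater than $2m-2$.
\end{lemma}

\begin{proof}
The average degree of a summand is $2N/\kappa>2\rho>2m-2$, which gives the second assertion. Let $s$ be the least degree, namely $2e_1-e_2$, $2e_1-f_2$, or $f_1+f_2+e_1-N$. The ordering of the $e_i$ and $f_j$ gives
\[
\frac{2N}\kappa-s\le\begin{cases}\frac32(e_2-e_1)&\text{if }d=3,\\[2pt] \frac43(e_3-e_1)+\frac12(f_2-f_1)&\text{if }d=4,\\[2pt] \frac34(e_4-e_1)+\frac35(f_4-f_1)+\frac35(f_5-f_2)&\text{if }d=5.\end{cases}
\]
For $d=5$, for example, the left side is $(\frac14\sum e_i-e_1)+(\frac25\sum f_j-f_1-f_2)$, and we use $2f_3\le f_4+f_5$. Each difference on the right is at most $\tau_\lambda+1$, and in each case the coefficients add up to $2-2/\kappa$. Hence
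\[
s\ge\frac{2(N+1)}\kappa-2-2\tau_\lambda=2\rho-1-2\tau_\lambda>2m-3.\qedhere
\]
\end{proof}

Put $\theta:=\{T\}\bl^{-2\kappa}=1-\{Z\}\bl^{-2\kappa}$. By Lemma~\ref{l:codim}, $\theta=1+O(\bl^{-2})$. Part (2) below is the inclusion--exclusion argument of \cite{VW,BH}.

\begin{proposition}\label{p:sieve}
Suppose $m:=\lceil\rho\rceil-\tau_\lambda$ is positive, and write $W:=W_\lambda$.
\begin{enumerate}
\item The variety $I$ of tuples $(\eta,x_1,\dots,x_m)$, with $\eta\in W$ bad at the distinct points $x_1,\dots,x_m$, has dimension at most $\dim W-m$.
\item We have $\{W^\circ_\lambda\}=\bl^{\dim W}\bigl(\Pi(\theta)+O(\bl^{-m})\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:positive}, the jets of a section at up to $m-1$ distinct points can be prescribed freely.

(1) Fix $x_1,\dots,x_m$. The sections that are bad at $x_1,\dots,x_{m-1}$ have codimension at least $2m-2$. They form a union of cosets of $H^0(\sch')$, where $\sch':=\sch(-2x_1-\dots-2x_{m-1})$. By Lemma~\ref{l:positive}, $\sch'$ is globally generated and has a summand of positive degree. So the jets at $x_m$ of any one coset form an affine subspace as in Lemma~\ref{l:codim}, and being bad at $x_m$ has codimension at least $2$ in that coset. The total codimension is at least $2m$, and the points move in an $m$-dimensional family.

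(2) For $\bn$ as in \eqref{e:euler} with $|\bn|<m$, let $W_\bn$ parametrize tuples $(\eta,\Sigma_1,\dots,\Sigma_\ell)$, where the $\Sigma_i$ are disjoint sets of $n_i$ bad points of $\eta$. Trivialize the $G$-torsor over $\ba^1$ and near $\infty$, and stratify according to which $\Sigma_i$, if any, contains $\infty$. On each stratum, taking jets makes $W_\bn$ an affine-linear bundle of rank $\dim W-2\kappa|\bn|$ over the corresponding stratum of $C_\bn(Z)$. Since $\{C_\bn(Z)\}\bl^{-2\kappa|\bn|}=O(\bl^{-|\bn|})$ for all $\bn$, equation \eqref{e:euler} gives
\[
\sum_{|\bn|<m}(-1)^\ell\{W_\bn\}=\bl^{\dim W}\bigl(\Pi(\theta)+O(\bl^{-m})\bigr).
\]
The part of $W_\bn$ where $\eta$ has at least $m$ bad points, possibly infinitely many, is an image of $I$. By (1), we may discard it.

Call a remaining tuple \emph{complete} if the $\Sigma_i$ exhaust the bad points of $\eta$. Forgetting $\Sigma_\ell$ is a bijection, on geometric points, from the complete tuples with $\ell\ge1$ to the incomplete tuples. It reverses the sign $(-1)^\ell$, so these terms cancel by (K1). Only the complete tuples with $\ell=0$ remain, and they form $W^\circ_\lambda$.
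\end{proof}

\subsection{Discarding covers with smaller monodromy}
The estimate in Proposition~\ref{p:sieve}(1) also disposes of the monodromy condition.

\begin{lemma}\label{l:monodromy}
Suppose $m:=\lceil\rho\rceil-\tau_\lambda$ is positive. Then $W_\lambda^\circ\setminus W_\lambda^{S_d}$ has codimension at least $m$ in $W_\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:positive}, no summand of $\sch$ has negative degree. For $d=3,4,5$, this gives respectively
\[
2e_1\ge e_2\ge N/2,\qquad 2e_1\ge f_2\ge N/2,\qquad e_1\ge N-f_1-f_2\ge N/5.
\]
So $H^0(\sce^\vee)=0$. By \eqref{e:tsch}, each geometric point of $W^\circ_\lambda$ defines a connected cover $X$ of genus $g$.

Suppose the monodromy of $X$ is not $S_d$. We claim that $X$ has at least $N/2$ non-simple branch points. If it has no simple branch point, then Riemann--Hurwitz gives at least $2N/(d-1)\ge N/2$ branch points. Otherwise the monodromy group contains a transposition, and so it is imprimitive. Then $d=4$, and $X$ factors through a double cover of $\bp^1$ with, say, $2b$ branch points. All of these are non-simple for $X$. By \eqref{e:tsch}, the double cover gives a nonzero map $\sco(-b)\to\sce^\vee$, so $2b\ge2e_1\ge N/2$.

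Since $N/2\ge\rho$, the section defining $X$ has at least $m$ points that are bad for $\cR_0$. Now apply Proposition~\ref{p:sieve}(1) with $\cR_0$ in place of $\cR$.
\end{proof}

\section{Proving the main theorem}\label{s:main}

It remains to sum over types. The next lemma is the genus zero case of Siegel's mass formula; see \cite{BD} for its motivic form. We derive it from two classical ways of counting lattices (compare \cite[Ch.~V]{Mac}).

\begin{lemma}\label{l:mass}
As $\sce$ runs over the vector bundles on $\bp^1$ of rank $r\ge1$ and any fixed degree $\delta$,
\[
\sum_\sce\frac{\{\gl_r\}}{\{\aut\sce\}}=\prod_{i=2}^{r}\frac1{1-\bl^{1-i}}.
\]
\end{lemma}

\begin{proof}
The sum converges, because only finitely many $\sce$ have $h^1(\End\sce)$ below a given bound. For $\sce=\bigoplus\sco(e_i)$, let $Q\subset\gl_r$ be the parabolic subgroup of matrices whose $(i,j)$ entry vanishes when $e_i<e_j$. The Gaussian multinomial coefficient $b(q):=\#(\gl_r/Q)(\mathbb F_q)$ is a palindromic polynomial of degree $\#\{(i,j):e_i>e_j\}$. Put
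\[
c_\sce(q):=b(q)\prod_{e_i>e_j}q^{e_i-e_j-1}.
\]
Since $\{\gl_r\}=b(\bl)\{Q\}$ and $\{\aut\sce\}=\{Q\}\prod_{e_i>e_j}\bl^{e_i-e_j}$, we have
\[
\{\gl_r\}/\{\aut\sce\}=c_\sce(\bl^{-1}).
\]

Now let $p$ be a prime. The stabilizer of the lattice $\bigoplus p^{e_i}\bz_p$ in $\gl_r(\bz_p)$ consists of the matrices whose $(i,j)$ entry is divisible by $p^{e_i-e_j}$ when $e_i>e_j$. Its index is $c_\sce(p)$. Counting the sublattices of index $p^\delta$ in $\bz_p^r$, first by Smith normal form and then by Hermite normal form, gives for $\delta\ge0$
\[
\sum_{\substack{\deg\sce=\delta\\ \text{all }e_i\ge0}}c_\sce(p)=\sum_{\substack{n_1+\dots+n_r=\delta\\ \text{all }n_i\ge0}}p^{\,n_2+2n_3+\dots+(r-1)n_r}.
\]
This holds for every prime, so it is an identity of polynomials, and we may replace $p$ by $\bl^{-1}$. Twisting $\sce$ by $\sco(j)$ does not change $c_\sce$. Replacing $\delta$ by $\delta+rj$ and letting $j\to\infty$ proves the lemma.
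\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $d\ge3$]
We claim that for every type $\lambda$,
\begin{equation}\label{e:each}
\frac{\{W^{S_d}_\lambda\}}{\{\aut_\lambda\}}=\frac{\bl^{2N+\kappa}\,\Pi(\theta)}{\{\aut_\lambda\}}+O\bigl(\bl^{2N-\lceil\rho\rceil}\bigr).
\end{equation}
Both fractions are $O(\bl^{2N-\tau_\lambda})$, by \eqref{e:dims}, Proposition~\ref{p:cusp}, and the inequality $a_\lambda\ge\tau_\lambda$. This proves \eqref{e:each} when $\tau_\lambda\ge\lceil\rho\rceil$. Otherwise put $m:=\lceil\rho\rceil-\tau_\lambda$. Then $\dim W_\lambda=2N+\kappa$ by Lemma~\ref{l:positive}. By Proposition~\ref{p:sieve}(2) and Lemma~\ref{l:monodromy}, the two fractions differ by $O(\bl^{2N-a_\lambda-m})$. Since $a_\lambda+m\ge\lceil\rho\rceil$, the claim follows.

In the products below, $i$ runs through $2,\dots,\dim E$ and then through $2,\dots,\dim F$. We have
\[
\{G\}=\bl^\kappa(1-\bl^{-1})\prod_i(1-\bl^{-i}),\qquad
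\frac{\{G\}}{\{\aut_\lambda\}}=\frac{\{\gl(E)\}}{\{\aut\sce\}}\cdot\frac{\{\gl(F)\}}{\{\aut\scf\}}.
\]
So Lemma~\ref{l:mass} gives
\[
\sum_\lambda\frac{\bl^\kappa}{\{\aut_\lambda\}}=\frac1{1-\bl^{-1}}\prod_i\frac1{(1-\bl^{-i})(1-\bl^{1-i})}.
\]
Proposition~\ref{p:local} gives $\theta=\beta_\cR\prod_i(1-\bl^{-i})$ in $\hM$. By Lemma~\ref{l:euler} and \eqref{e:zeta},
\[
\Pi(\theta)=\Pi(\beta_\cR)\prod_i(1-\bl^{-i})(1-\bl^{1-i}).
\]
Now sum \eqref{e:each} over $\lambda$ and use \eqref{e:strata}. The two products over $i$ cancel, leaving the stated formula.
\end{proof}

Together with the degree $2$ case proved in \S\ref{s:two}, this gives the two limits in the introduction.

\begin{proof}[Proof of Theorems~\ref{t:A} and~\ref{t:B}]
We have $\beta_{\cR_0}=1-\bl^{-2}$. When $\cR$ consists of all profiles, $\beta_\cR$ equals
\[
1-\bl^{-2},\quad 1-\bl^{-3},\quad 1+\bl^{-2}-\bl^{-3}-\bl^{-4},\quad 1+\bl^{-2}-\bl^{-4}-\bl^{-5}
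\]
for $d=2,3,4,5$. Substitute these into Theorem~\ref{t:main} and use \eqref{e:zeta}.
\end{proof}

\section{Degree 2}\label{s:two}

Here the theorem asserts an equality before radicial morphisms are inverted. In positive characteristic, the usual count of squarefree polynomials does invert them; see the errata to \cite{VW}. One extra step avoids this.

\begin{lemma}\label{l:separable}
Let $c_n\in K_0(\mathrm{Var}_k)$ be the class of the monic separable polynomials of degree $n$. Then $\sum c_nt^n=(1-\bl t^2)/(1-\bl t)$.
\end{lemma}

\begin{proof}
For $2\le a\le\infty$, consider tuples $(f_i)_{1\le i<a}$ of monic polynomials, almost all equal to $1$, whose product is separable. Let $P_a(t)$ be their generating series, graded by $\sum i\deg f_i$. Over a field $K$, such a tuple is the same as a finitely supported Galois-invariant function on $K^{\mathrm{sep}}$, taking the value $i$ on the roots of $f_i$. For finite $a$, dividing these values by $a$ with remainder gives a morphism that is bijective on $K$-points for every $K$. By (K1),
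\[
P_\infty(t)=P_a(t)\,P_\infty(t^a).
\]
Since $\sum c_nt^n=P_2(t)$, it suffices to show that $P_\infty(t)$ equals $\zeta(t):=(1-\bl t)^{-1}$, the generating series of all monic polynomials.

In characteristic zero, this follows from the map $(f_i)\mapsto\prod f_i^i$. In characteristic $p$, every monic polynomial over any field is uniquely of the form $f(x^p)\prod_{i<p}f_i^i$, with $f$ monic and $(f_i)$ as above. Thus $\zeta(t)=P_p(t)\zeta(t^p)$. So $P_\infty/\zeta$ is unchanged by $t\mapsto t^p$, and therefore equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $d=2$]
A smooth double cover has equation $y^2=f$, where $f$ is a binary form of degree $2N$ with distinct roots. The Hurwitz stack is the quotient of the space of these forms by the group $\bg_m$ that scales $y$. Separating the forms that vanish at $\infty$, we find that this space has class $(\bl-1)(c_{2N}+c_{2N-1})$. For $g\ge1$, Lemma~\ref{l:separable} and \eqref{e:zeta} give
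\[
\{\hur_{2,g}^{\cR_0}\}=c_{2N}+c_{2N-1}=\bl^{2N}(1-\bl^{-2})=\frac{\bl^{2N}}{1-\bl^{-1}}\,\Pi(\beta_{\cR_0}).\qedhere
\]
\end{proof}

\end{document}
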